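\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Rq}{Remark}
\newtheorem{Ex}{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}_{\beta}(\R^d)}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\NNN}{\widetilde{\mathcal{N}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\del}{\frac{\delta}{\delta m}u}

\begin{document}

\title[Itô's formula for a flow of measures by time averaging]{Itô's formula for the flow of measures of a jump process: a short proof by time averaging}
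\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cavallazzi's Itô formula for the marginal laws of a process made of a drift and of Poisson stochastic integrals, with moments of order $\beta\in(0,2]$ only. We replace the flow of laws by its moving average in time. The averaged flow can be differentiated directly, and the integrability needed for the drift term is then exactly the assumption of the theorem. This removes both the time discretization and the approximation by stopped processes. It also removes a pointwise assumption on the small jumps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $T>0$ is fixed, $(\Omega,\FF,(\FF_t)_t,\P)$ satisfies the usual conditions, and $\nu$ is a Lévy measure on $\R^d$. Let $\NN$ be an $(\FF_t)_t$-Poisson random measure with intensity $ds\otimes\nu$, and let $\NNN:=\NN-ds\otimes\nu$. Given an $\FF_0$-measurable $X_0$ and predictable coefficients $b,H,K$, all with values in $\R^d$, we set
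\begin{equation}\label{process}
X_t:=X_0+\int_0^t b_s\,ds+\int_0^t\int_{B_1}H(s,z)\,\NNN(ds,dz)+\int_0^t\int_{B_1^c}K(s,z)\,\NN(ds,dz),
\end{equation}
where $B_1$ is the open unit ball, and we call $\mu_t$ the law of $X_t$.

Itô's formula for the flow $(\mu_t)_t$ expresses $u(\mu_t)-u(\mu_0)$ in terms of the linear derivative $f_\mu:=\del(\mu)$ of a function $u$ of the measure. It links McKean-Vlasov equations to partial differential equations on spaces of measures. For Brownian dynamics, it was proved by Buckdahn, Li, Peng and Rainer \cite{BLPR} using a time discretization, and by Chassagneux, Crisan and Delarue \cite{CCD} using empirical measures (see also Chapter 5 of \cite{CD}). For càdlàg semimartingales, Guo, Pham and Wei \cite{GPW} approximate $u$ by cylindrical functions. Talbi, Touzi and Zhang \cite{TTZ} write a telescopic sum along a partition and apply the classical Itô formula to $f_\mu$ on each interval. Their argument is the simplest one we know. Fadle, Talbi and Touzi \cite{FTT} and Talbi and Touzi \cite{TT} extend it to conditional laws. All these results require moments of order $2$ and two space derivatives of $f_\mu$.

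Cavallazzi \cite[Theorem 1]{Cav} proved the formula with moments of any order $\beta\in(0,2]$ and with $\nabla f_\mu$ merely Hölder continuous, which covers stable noises. When $\beta>1$, his assumption on the size of $\nabla f_\mu$ is that
\begin{equation}\label{diagonal}
\int_{\R^d}|\nabla f_\mu|^{\beta'}\,d\mu\quad\text{is bounded for $\mu$ in compact sets,}
\end{equation}
with $\beta'=\beta/(\beta-1)$. This controls $\nabla f_\mu$ against the same measure $\mu$. The telescopic sum, however, produces terms $\E[\nabla f_\mu(X_s)\cdot b_s]$ in which $\mu$ is a mixture of the laws at two grid points, and \eqref{diagonal} gives no direct control of them. For this reason, the proof in \cite{Cav} has two layers. The formula is first obtained by discretization for the laws of stopped processes. The stopping is then removed, by means of equicontinuity, convergence and compactness results for the stopped flows.

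The purpose of this note is to prove the same theorem without either layer. We leave $X$ unchanged, extend the flow by constants outside $[0,T]$, and consider
\[
m^h_r:=\frac1h\int_r^{r+h}\mu_s\,ds,\qquad r\in[-h,T].
\]
This curve goes from $\mu_0$ to $\mu_T$ with velocity $(\mu_{r+h}-\mu_r)/h$. Hence, for every $h>0$,
\begin{equation}\label{introchain}
u(\mu_T)-u(\mu_0)=\int_{-h}^T\frac1h\,\E\big[f_{m^h_r}(X_{r+h})-f_{m^h_r}(X_r)\big]\,dr.
\end{equation}
Moreover, $m^h_r$ is the law of $X$ at an independent uniform time in $[r,r+h]$, so that
\begin{equation}\label{introkey}
\frac1h\int_r^{r+h}\E|\nabla f_{m^h_r}(X_s)|^{\beta'}\,ds=\int_{\R^d}|\nabla f_{m^h_r}|^{\beta'}\,dm^h_r.
\end{equation}
The right-hand side is the quantity bounded in \eqref{diagonal}. We may therefore expand the expectation in \eqref{introchain} by Dynkin's formula and let $h\to0$, which is the whole proof.

Moving averages in time, or Steklov averages, are a classical way to justify energy identities for weak solutions of parabolic equations \cite{LSU}. What we add is the observation \eqref{introkey} that they fit assumption \eqref{diagonal}; we are not aware of an earlier use of them for this problem. Applying the classical Itô formula to $f_\mu$ with $\mu$ frozen is the idea used in \cite{TTZ,Cav}. The moment bound and the final uniform integrability argument are standard and also appear in \cite{Cav}. We prove them below, so that no result of \cite{Cav} is used. We do not revisit the applications given there.

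Subsection \ref{secstatement} contains the assumptions and the theorem. In Subsection \ref{secprelim}, we prove the moment bound, Dynkin's formula and \eqref{introchain}. The proof of the theorem is completed in Subsection \ref{secproof}.

\medskip
\noindent\textbf{Notations}
\begin{enumerate}
\item[-] $\langle f,\mu\rangle:=\int_{\R^d}f\,d\mu$.
\item[-] $\PP$ is the space of probability measures on $\R^d$ with a finite moment of order $\beta$, with the topology of the Wasserstein distance $W_\beta$. For every $\beta>0$, a sequence $(\mu^n)_n$ converges in $\PP$ if and only if it converges weakly and $\sup_n\int_{|v|>R}|v|^\beta\,d\mu^n(v)\to0$ as $R\to\infty$ \cite[Theorem 7.12]{Vil}.
\item[-] $p:=\max(\beta,1)$, and $q$ is its conjugate exponent. Thus $q=\beta'$ if $\beta>1$, and $q=\infty$ if $\beta\leq1$.
\end{enumerate}

\section{Itô's formula for the flow of measures of a jump process}

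\subsection{Assumptions and statement of the formula}\label{secstatement}

We fix $\beta\in(0,2]$ and $\gamma\in[0,1]$ with $\beta\leq1+\gamma$. The following conditions are in force from now on.
\begin{enumerate}
\item[] \textbf{(M)} $\displaystyle\ \E|X_0|^\beta+\E\int_0^T|b_s|^p\,ds<+\infty$.
\item[] \textbf{(J1)} $\displaystyle\ \E\int_0^T\int_{B_1}|H(s,z)|^{1+\gamma}\,d\nu(z)\,ds<+\infty$.
\item[] \textbf{(J2)} $\displaystyle\ \E\int_0^T\int_{B_1^c}|K(s,z)|^{\beta}\,d\nu(z)\,ds<+\infty$.
\end{enumerate}

\begin{Def}[Linear derivative]\label{deflinear}
A linear derivative of $u:\PP\to\R$ is a continuous function $(\mu,v)\mapsto f_\mu(v)=\del(\mu)(v)$ on $\PP\times\R^d$ with two properties. First, $|f_\mu(v)|\leq C_\KK(1+|v|^\beta)$ for all $v\in\R^d$ and $\mu\in\KK$, whenever $\KK\subset\PP$ is compact. Second,
\begin{equation}\label{linear}
u(\mu')-u(\mu)=\int_0^1\langle f_{\lambda\mu'+(1-\lambda)\mu},\mu'-\mu\rangle\,d\lambda\qquad\text{for all }\mu,\mu'\in\PP.
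\end{equation}
\end{Def}

\begin{Thm}[Itô's formula]\label{ito}
Assume \textbf{(M)}, \textbf{(J1)} and \textbf{(J2)}. Let $u:\PP\to\R$ have a linear derivative $f_\mu=\del(\mu)$ such that:
\begin{enumerate}
\item each $f_\mu$ is of class $\CC^1$, and $(\mu,v)\mapsto\nabla f_\mu(v)$ is continuous on $\PP\times\R^d$;
\item if $\gamma>0$, then for each compact $\KK\subset\PP$ there is $C_\KK$ with
\[
|\nabla f_\mu(x)-\nabla f_\mu(y)|\leq C_\KK|x-y|^\gamma\qquad\text{for all }\mu\in\KK,\ x,y\in\R^d;
\]
\item for each compact $\KK\subset\PP$,
\[
\sup_{\mu\in\KK}\int_{\R^d}|\nabla f_\mu|^{\beta'}\,d\mu<+\infty\ \text{ if }\beta>1,
\qquad
\sup_{\mu\in\KK}\sup_{v\in\R^d}|\nabla f_\mu(v)|<+\infty\ \text{ if }\beta\leq1.
\]
\end{enumerate}
Then, for every $t\in[0,T]$,
\begin{align}\label{itoformula}
\notag u(\mu_t)-u(\mu_0)&=\int_0^t\E\big[\nabla f_{\mu_s}(X_s)\cdot b_s\big]\,ds\\
&\quad+\int_0^t\int_{B_1^c}\E\big[f_{\mu_s}(X_{s^-}+K(s,z))-f_{\mu_s}(X_{s^-})\big]\,d\nu(z)\,ds\\
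\notag&\quad+\int_0^t\int_{B_1}\E\big[f_{\mu_s}(X_{s^-}+H(s,z))-f_{\mu_s}(X_{s^-})\\
\notag&\hspace{4.5cm}-\nabla f_{\mu_s}(X_{s^-})\cdot H(s,z)\big]\,d\nu(z)\,ds,
\end{align}
and all the integrals converge absolutely.
\end{Thm}

\begin{Rq}
This is \cite[Theorem 1]{Cav} with a weaker form of \textbf{(J1)}. In \cite{Cav}, one needs $|H(s,z)|\leq|\widetilde H_s||z|$ for a predictable and almost surely locally bounded process $\widetilde H$, and the integrability in \textbf{(J1)} is required of this majorant. The process $\widetilde H$ serves there to build the stopping times, so we have no need for it.
\end{Rq}

When $\beta>1$, the telescopic sum could be handled by dominated convergence if one had the pointwise bound $|\nabla f_\mu(v)|\leq C_\KK(1+|v|^{\beta-1})$. The following example, which is not used in the proof, shows that the assumptions do not imply this bound.

\begin{Ex}
Let $d=1$, $\gamma=1$ and $\beta\in(1,2)$, so that $q>2$. Let $\chi$ be the square of a nonzero function in $\CC_c^\infty((0,1))$, which gives $|\chi'|^q\leq C\chi$. Let $\psi\in\CC_c^\infty((-1,1))$ with $\psi'(0)=1$. For $k\geq1$, put $\ell_k:=2^{k\beta/2}$, $\eps_k:=2^{-k}\ell_k^{-q}$ and $\chi_k(v):=\chi((v-2^k)/\ell_k)$, and define
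\[
u(\mu):=\sum_{k\geq1}\ell_k^2\,\eps_k\,\psi\Big(\frac{\langle\chi_k,\mu\rangle}{\eps_k}\Big),
\qquad
f_\mu:=\sum_{k\geq1}\ell_k^2\,\psi'\Big(\frac{\langle\chi_k,\mu\rangle}{\eps_k}\Big)\chi_k.
\]
As $\chi_k$ is supported in $(2^k,2^{k+1})$, the functions $f_\mu(v)$ and $f'_\mu(v)$ are jointly continuous, $|f_\mu(v)|\leq C|v|^\beta$ and $|f''_\mu|\leq C$. Identity \eqref{linear} holds term by term. Only the indices with $\langle\chi_k,\mu\rangle<\eps_k$ contribute to $f_\mu$, whence $\int|f'_\mu|^q\,d\mu\leq C\sum_k\ell_k^q\eps_k=C$. So Theorem \ref{ito} applies to $u$. Yet the maximum of $|f'_{\delta_0}|$ on $(2^k,2^{k+1})$ is $\|\chi'\|_\infty2^{k\beta/2}$, and $\beta/2>\beta-1$.
\end{Ex}

\subsection{Preliminary study of the process and time averaging}\label{secprelim}

We use the basic properties of Poisson integrals \cite[Section II.1]{JS}. In particular, the compensation formula states that $\E\iint\Phi\,d\NN=\E\iint\Phi\,d\nu\,ds$ for every predictable $\Phi$ which is nonnegative or belongs to $L^1(ds\otimes\nu\otimes\P)$. Recall also that $\nu(B_1^c)<+\infty$.

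\begin{Prop}\label{moment}
The random variable $X^*:=\sup_{t\leq T}|X_t|$ has a finite moment of order $\beta$. At each fixed time, $X$ is almost surely continuous.
\end{Prop}

\begin{proof}
Let $a\in[1,2]$ and let $\Phi\in L^a(ds\otimes\nu\otimes\P)$ be predictable. The Burkholder-Davis-Gundy inequality, the subadditivity of $x\mapsto x^{a/2}$ and the compensation formula give
\begin{equation}\label{BDG}
\E\sup_{t\leq T}\Big|\int_0^t\!\int\Phi\,d\NNN\Big|^a\leq C\,\E\Big(\int_0^T\!\int|\Phi|^2\,d\NN\Big)^{a/2}\leq C\,\E\int_0^T\!\int|\Phi|^a\,d\nu\,ds.
\end{equation}
With $a=1+\gamma\geq\beta$, this controls the small jumps in \eqref{process}. The first two terms are controlled by \textbf{(M)}. For the big jumps, if $\beta\leq1$ we use $(\iint|K|\,d\NN)^\beta\leq\iint|K|^\beta\,d\NN$ and \textbf{(J2)}. If $\beta>1$, we write $\NN=\NNN+ds\otimes\nu$, and apply \eqref{BDG} with $a=\beta$ to the first part and Hölder's inequality to the second. Finally, $X$ jumps only at atoms of $\NN$, and $\NN(\{t\}\times\R^d)=0$ almost surely for each $t$.
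\end{proof}

To treat the two jump terms of \eqref{itoformula} together, we define for $f\in\CC^1(\R^d)$
\[
Df(s,z):=\begin{cases}
f(X_{s^-}+H(s,z))-f(X_{s^-})-\nabla f(X_{s^-})\cdot H(s,z)&\text{if }z\in B_1,\\
f(X_{s^-}+K(s,z))-f(X_{s^-})&\text{if }z\in B_1^c.
\end{cases}
\]
For $L>0$, let $\HH_L$ be the set of $f\in\CC^1(\R^d)$ such that, for all $x\neq y$,
\[
|f(x)|\leq L(1+|x|^\beta)\qquad\text{and}\qquad|\nabla f(x)-\nabla f(y)|\leq L|x-y|^\gamma.
\]
By the mean value theorem and the inequality $|x+y|^\beta\leq2(|x|^\beta+|y|^\beta)$, every $f\in\HH_L$ satisfies
\begin{equation}\label{domination}
|Df|\leq L\,G,\qquad\text{where}\quad G:=|H|^{1+\gamma}\1_{B_1}+3\big(1+(X^*)^\beta+|K|^\beta\big)\1_{B_1^c}.
\end{equation}
By \textbf{(J1)}, \textbf{(J2)} and Proposition \ref{moment}, $G$ belongs to $L^1(ds\otimes\nu\otimes\P)$.

We next need Dynkin's formula for one fixed function in $\HH_L$. Pathwise Itô formulas are known at this level of regularity \cite{ERV}, but the version in expectation follows quickly from the $\CC^2$ case.

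\begin{Prop}[Dynkin's formula]\label{dynkin}
Let $0\leq t_0\leq t_1\leq T$ and let $f\in\HH_L$ satisfy $\E\int_{t_0}^{t_1}|\nabla f(X_s)\cdot b_s|\,ds<+\infty$. Then
\begin{equation}\label{eqdynkin}
\langle f,\mu_{t_1}-\mu_{t_0}\rangle=\E\int_{t_0}^{t_1}\Big[\nabla f(X_s)\cdot b_s+\int_{\R^d}Df(s,z)\,d\nu(z)\Big]\,ds.
\end{equation}
\end{Prop}

\begin{proof}
Suppose first that $f$ is of class $\CC^2$. For $t\in[t_0,t_1]$, the classical Itô formula \cite[Theorem I.4.57]{JS} reads
\[
f(X_t)-f(X_{t_0})=\int_{t_0}^t\nabla f(X_s)\cdot b_s\,ds+\int_{t_0}^t\int_{\R^d}Df(s,z)\,\NN(ds,dz)+M_t,
\]
where $M_t:=\int_{t_0}^t\int_{B_1}\nabla f(X_{s^-})\cdot H(s,z)\,\NNN(ds,dz)$ is a local martingale. Each of the other terms has an integrable supremum over $[t_0,t_1]$. This follows respectively from Proposition \ref{moment}, from the assumption, and from \eqref{domination} together with the compensation formula for $|Df|$. Hence $M$ has an integrable supremum too, so it is a martingale. Taking expectations gives \eqref{eqdynkin}.

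In general, let $f_n:=f*\rho_n$, where $\rho_n$ is a smooth probability density supported in the ball of radius $1/n$ centered at $0$. Then $f_n\in\HH_{3L}$ and $|\nabla f_n-\nabla f|\leq L$, so that
\[
|\nabla f_n(X_s)\cdot b_s|\leq|\nabla f(X_s)\cdot b_s|+L|b_s|\qquad\text{and}\qquad|Df_n|\leq3L\,G.
\]
Thus \eqref{eqdynkin} holds for $f_n$. Since $f_n\to f$ and $\nabla f_n\to\nabla f$ pointwise, it holds for $f$ by dominated convergence.
\end{proof}

\begin{Def}[Averaged flow]
We set $X_s:=X_0$ for $s<0$ and $X_s:=X_T$ for $s>T$, and we still call $\mu_s$ the law of $X_s$. For $h\in[0,1]$ and $r\in\R$, we define
\[
m^h_r:=\int_0^1\mu_{r+\theta h}\,d\theta.
\]
In particular, $m^0_r=\mu_r$, $m^h_{-h}=\mu_0$ and $m^h_T=\mu_T$.
\end{Def}

All these measures belong to the convex set
\[
\KK_*:=\big\{\mu\in\PP:\ \mu(\{|v|>R\})\leq\P(X^*>R)\ \text{ for all }R\geq0\big\}.
\]

\begin{Prop}[Chain rule along the averaged flow]\label{average}
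The set $\KK_*$ is compact in $\PP$, and $(h,r)\mapsto m^h_r\in\KK_*$ is continuous. If $u$ has a linear derivative $f_\mu$, then for every $h\in(0,1]$
\begin{equation}\label{chain}
u(\mu_T)-u(\mu_0)=\int_{-h}^T\frac1h\,\langle f_{m^h_r},\mu_{r+h}-\mu_r\rangle\,dr.
\end{equation}
\end{Prop}

\begin{proof}
The inequalities defining $\KK_*$ pass to weak limits, because $\{|v|>R\}$ is open. They imply $\int_{|v|>R}|v|^\beta\,d\mu(v)\leq\E[(X^*)^\beta\1_{X^*>R}]$, which tends to $0$ as $R\to\infty$. So $\KK_*$ is weakly compact by Prokhorov's theorem, and weak convergence in $\KK_*$ is the same as convergence in $\PP$. By Proposition \ref{moment}, $s\mapsto\mu_s$ is weakly continuous, and hence so is $(h,r)\mapsto m^h_r$. This proves the first statement.

By Proposition \ref{moment} and dominated convergence, $(\mu,s)\mapsto\langle f_\mu,\mu_s\rangle=\E f_\mu(X_s)$ is bounded and continuous on $\KK_*\times\R$. Fix $h>0$ and write $m_r$ for $m^h_r$. Since $m_{r+\eps}-m_r=\frac1h\int_r^{r+\eps}(\mu_{s+h}-\mu_s)\,ds$, identity \eqref{linear} gives, for $\eps\neq0$,
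\[
\frac{u(m_{r+\eps})-u(m_r)}{\eps}=\frac1h\int_0^1\!\int_0^1\big\langle f_{\lambda m_{r+\eps}+(1-\lambda)m_r},\,\mu_{r+\theta\eps+h}-\mu_{r+\theta\eps}\big\rangle\,d\theta\,d\lambda.
\]
As $\eps\to0$, this tends to $\frac1h\langle f_{m_r},\mu_{r+h}-\mu_r\rangle$, which is continuous in $r$. Integrating this derivative over $[-h,T]$ gives \eqref{chain}.
\end{proof}

\subsection{Proof of Itô's formula}\label{secproof}

\begin{proof}[Proof of Theorem \ref{ito}]
The assumptions remain true on any shorter time interval, so we may take $t=T$. As $\KK_*$ is compact, there is $L>0$ such that every $\mu\in\KK_*$ satisfies
\begin{equation}\label{bounds}
f_\mu\in\HH_L\qquad\text{and}\qquad
\begin{cases}
\int_{\R^d}|\nabla f_\mu|^q\,d\mu\leq L^q&\text{if }\beta>1,\\
\sup_{\R^d}|\nabla f_\mu|\leq L&\text{if }\beta\leq1.
\end{cases}
\end{equation}
When $\gamma=0$, the bound on $|\nabla f_\mu(x)-\nabla f_\mu(y)|$ comes from Assumption (3), since then $\beta\leq1$.

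We equip $S:=[0,1]\times[0,T]\times\Omega$ with the finite measure $d\theta\otimes ds\otimes\P$. For $h\in[0,1]$, we define on $S$ and on $S\times\R^d$ respectively
\[
g_h(\theta,s):=\nabla f_{m^h_{s-\theta h}}(X_s)\qquad\text{and}\qquad j_h(\theta,s,z):=Df_{m^h_{s-\theta h}}(s,z).
\]
By \eqref{domination} and \eqref{bounds}, $|j_h|\leq L\,G$. We will show that, for all $h\in[0,1]$,
\begin{equation}\label{exact}
u(\mu_T)-u(\mu_0)=\int_S g_h\cdot b+\int_S\int_{\R^d}j_h\,d\nu.
\end{equation}
Since $m^0_s=\mu_s$, the case $h=0$ is \eqref{itoformula}.

\medskip
\noindent\textbf{Step 1: The formula for $h>0$.}
For $r\in[-h,T]$, let $I_r:=[r,r+h]\cap[0,T]$. Fubini's theorem and the substitution $r=s-\theta h$ give, for nonnegative or integrable $\phi$,
\begin{equation}\label{fubini}
\int_{-h}^T\frac1h\int_{I_r}\phi(r,s)\,ds\,dr=\int_0^1\!\int_0^T\phi(s-\theta h,s)\,ds\,d\theta.
\end{equation}
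If $\beta>1$, the definition of $m^h_r$ and \eqref{bounds} yield the key estimate
\begin{equation}\label{key}
\frac1h\int_{I_r}\E|\nabla f_{m^h_r}(X_s)|^q\,ds\leq\int_{\R^d}|\nabla f_{m^h_r}|^q\,dm^h_r\leq L^q.
\end{equation}
Integrating it in $r$ and using \eqref{fubini}, we get
\begin{equation}\label{Lq}
\|g_h\|_{L^q(S)}\leq L\,(T+1)^{1/q}.
\end{equation}
If $\beta\leq1$, then $q=\infty$ and \eqref{Lq} is immediate from \eqref{bounds}.

By Hölder's inequality, \textbf{(M)} and \eqref{key} (or \eqref{bounds} if $\beta\leq1$), Proposition \ref{dynkin} applies to $f_{m^h_r}$ on $I_r$. As the flow is constant before $0$ and after $T$, it gives
\[
\langle f_{m^h_r},\mu_{r+h}-\mu_r\rangle=\int_{I_r}\E\Big[\nabla f_{m^h_r}(X_s)\cdot b_s+\int_{\R^d}Df_{m^h_r}(s,z)\,d\nu(z)\Big]\,ds.
\]
We insert this in \eqref{chain} and apply \eqref{fubini}. This is allowed because $g_h\in L^q(S)$, $b\in L^p(S)$ and $|j_h|\leq L\,G$. The result is \eqref{exact}.

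\medskip
\noindent\textbf{Step 2: The formula for $h=0$.}
As $h\to0$, Proposition \ref{average} shows that $m^h_{s-\theta h}\to\mu_s$ in $\PP$ for all $\theta$ and $s$. Since $f_\mu(v)$ and $\nabla f_\mu(v)$ are continuous in $\mu$, we have $g_h\to g_0$ and $j_h\to j_0$ pointwise. The jump term of \eqref{exact} converges by dominated convergence, since $|j_h|\leq L\,G$. For the drift term, \eqref{Lq} and Hölder's inequality give, for every measurable $A\subset S$ and every $h\in(0,1]$,
\[
\int_A|g_h\cdot b|\leq L\,(T+1)^{1/q}\,\|b\,\1_A\|_{L^p(S)}.
\]
As $b\in L^p(S)$ and $p<\infty$, the family $(g_h\cdot b)_{h\in(0,1]}$ is uniformly integrable. By Vitali's theorem, $g_0\cdot b$ is integrable and $g_h\cdot b\to g_0\cdot b$ in $L^1(S)$. Hence \eqref{exact} holds for $h=0$, with absolutely convergent integrals.
\end{proof}

\end{document}
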